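# Consensus-Halving with Doubly Logarithmically Many Cuts

Claude

*Autonomous unpublished manuscript*

## Abstract

In the $\epsilon$-Consensus-halving problem, an interval must be split into two portions whose values agree to within $\epsilon$ for each of $n$ agents. A solution with $n$ cuts always exists. However, the best known algorithm that makes $\mathrm{polylog}(1/\epsilon)$ queries to arbitrary additive valuations, due to Alon and Graur, uses $\Theta(n\log(1/\epsilon))$ cuts. We improve the dependence on the precision exponentially: for every fixed $n$, we give a zero-error randomized algorithm with $O(\log\log(1/\epsilon))$ cuts and polylogarithmic expected query complexity and running time. The same bounds hold for division into any fixed number of portions in fixed ratios. A necklace with $m$ beads and a fixed number of colours, accessed through prefix counts, can be split exactly with $O(\log\log m)$ cuts in expected time $\mathrm{polylog}(m)$.

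## 1 Introduction

Suppose that a small committee must divide a stretch of coastline between two uses, and that every member has to accept the two portions as equally valuable. The members will answer questions about their preferences, but not many, and they do not want the coastline broken into many fragments. If they ask for more digits of accuracy, how many more fragments must they tolerate?

This is the *Consensus-halving problem* [19]. Filos-Ratsikas, Frederiksen, Goldberg and Zhang [11] proved that it is PPAD-hard, even with a constant number of cuts beyond the $n$ that guarantee existence. They asked how many cuts an efficient algorithm needs for a given precision, and proposed studying the problem in a query model.

The best known answer is that of Alon and Graur [2], whose algorithm uses $n(2+\lceil\log_2(1/\epsilon)\rceil)$ cuts. It pays $n$ new cuts for each bit of precision. We show that, for fixed $n$, a constant number of new cuts can *double* the number of bits.

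### 1.1 Our results

Fix $n$ and positive rationals $\alpha_1,\dots,\alpha_r$ with sum $1$. All implied constants and exponents may depend on these parameters.

- We compute a division into $r$ portions in which every agent values portion $s$ at $\alpha_s\pm\epsilon$. It has $O(\log\log(1/\epsilon))$ cuts, and the expected time and number of Robertson–Webb queries are $\mathrm{polylog}(1/\epsilon)$ (Theorem 3). The valuations are arbitrary non-atomic probability measures. This covers Consensus-halving and $\epsilon$-perfect cake-cutting.
- We split a necklace with $m$ beads of $n$ colours exactly in these ratios, using $O(\log\log m)$ cuts and $\mathrm{polylog}(m)$ expected time and prefix-count queries (Theorem 2).

The algorithm reuses each cut at many scales. The difficulty is that a large move of a cut changes which small moves are available afterwards. We first give each cut a random sequence of moves that, for *every* norm, has a constant chance of containing a useful move at that norm's scale (Section 4). We then bias the moves of all the cuts so that they cancel each other's errors, while preserving the supply of finer moves (Section 5). There are $O(\log(1/\epsilon))$ scales, and with $k$ cuts each scale fails with probability $e^{-\Omega(k)}$. This gives the double logarithm.

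### 1.2 Related work

Existence with $n$ cuts follows from the Hobby–Rice theorem [15]; see also [1, 19]. When $n$ is part of the input, the problem is PPA-complete [12]. This remains true with $n+n^{1-\delta}$ cuts [13] and for constant precision [9], up to discrepancy $1/3$ [16].

For a fixed number of agents, the question is the dependence on $\log(1/\epsilon)$. Brânzei and Nisan [7] showed that two agents need $\Theta(\log(1/\epsilon))$ queries with two cuts, where the upper bound simulates Austin's procedure [3]. They conjectured that perfect division among three agents with the minimum number of cuts needs $\Omega(1/\epsilon)$ queries. In [8] they proposed perfect division with any bounded number of cuts as a candidate for communication lower bounds. Deligkas, Filos-Ratsikas and Hollender [10] proved hardness for three agents with monotone valuations and asked about additive ones. Mackenzie and Suzuki [18] showed that the related problem of connected envy-free division needs $(1/\epsilon)^{\Omega(1)}$ queries for seven additive agents.

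We use several known tools: cut-and-choose, bases of maximum determinant (barycentric spanners [4]), boosting [14], and lattice-point counting in fixed dimension [6]. The use of fractional signs that evolve as martingales comes from algorithmic discrepancy theory [5, 17].

## 2 Preliminaries

The agents have non-atomic probability measures $u_1,\dots,u_n$ on $[0,1]$. A *cut query* $(i,x)$ returns the leftmost $y$ with $u_i([0,y])=x$, and a *value query* returns $u_i([0,y])$. A query, or a comparison of two answers, takes one step.

**Problem 1.** $(n,k,\epsilon)$-ConDivision

**Input:** Query access to $u_1,\dots,u_n$.

**Output:** A partition $(O_1,\dots,O_r)$ with at most $k$ cuts such that $|u_i(O_s)-\alpha_s|\le\epsilon$ for all $i,s$.

Consensus-halving is the case $\alpha_1=\alpha_2=1/2$. We work mostly with the following geometric problem, where $\beta\in[0,1)$ is a fixed rational. The *chord* of an interval $I=[a,b]$ is $\gamma(I)=\gamma(b)-\gamma(a)$.

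**Problem 2.** CurveSplitting

**Input:** Oracle access to $\gamma:\{0,\dots,m\}\to\mathbb Z^n$ with $\|\gamma(t+1)-\gamma(t)\|_\infty\le1$, extended linearly to $[0,m]$.

**Output:** A partition of $[0,m]$ into intervals $I$ with signs $s_I=\pm1$. Its *error* is $\|\sum_I s_I\gamma(I)-\beta\gamma([0,m])\|_\infty$.

We assume that $m$ is large and put $L=\lceil\log_2m\rceil$. *Efficient* means in time $\mathrm{poly}(L)$. We also assume that the last $n$ steps of $\gamma$ are $e_1,\dots,e_n$; appending these steps and later deleting them changes the error by $O(1)$.

All points of $[0,m]$ that we use lie on a fixed grid of mesh $2^{-O(L)}$. Every bisection below concerns a $2^{O(L)}$-Lipschitz function and has constant tolerance, so a sufficiently fine such grid supports it.

A *body* is an origin-symmetric convex body $Z\subset\mathbb R^n$, and $\|\cdot\|_Z$ is the norm with unit ball $Z$. We write $\square=[-1,1]^n$. Cramer's rule gives the following fact.

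**Fact 1.** If $b_1,\dots,b_n$ maximize $|\det|$ in a compact spanning set $Y\subset\mathbb R^n$, then every element of $Y$ has coordinates of absolute value at most $1$ in this basis.

In particular, every norm is within a factor $n$ of the maximum norm in some basis. So covering, packing and sampling bounds hold uniformly over all norms.

### 2.1 Plans

Let $X:I\to\mathbb R^n$ be a curve. A *plan* for $X$ is a binary tree of depth $\mathrm{poly}(L)$ whose leaves are labelled by points of $I$. Each node $v$ has a symmetric polytope $Q(v)$ containing $X(t)-X(t')$ for all leaves $t,t'$ below $v$. These polytopes decrease along every path and equal $\{0\}$ at the leaves. The tree is implicit: the data of a node can be computed efficiently from the path to it.

A *random path* is generated by fair coins. Let $c(v)$ be the expected final value of $X$ given that the path visits $v$. For an internal node, define $\Delta(v)$ so that its children have means $c(v)\pm\Delta(v)$. Then $\Delta(v)\in\frac12Q(v)$.

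**Definition 1.** A path *$\rho$-hits* a body $Z$, or its norm, if it contains a node $v$ with $Q(v)\subseteq Z$ and $\|\Delta(v)\|_Z\ge\rho$.

For any $\eta=1/\mathrm{poly}(L)$, averaging over sampled leaves efficiently gives an estimate
$$\hat c(v)\in c(v)+\eta Q(v),$$
except with probability $2^{-L}$. The half-difference $\hat\Delta(v)$ of the children's estimates then lies in $\Delta(v)+\eta Q(v)\subseteq Q(v)$.

We compute an estimate when it is first needed and store it. In the analysis, we regard all estimates as fixed in advance, with inaccurate ones replaced by true values. Only $\mathrm{poly}(L)$ of them are read, so this changes the execution with probability $o(1)$.

## 3 Finding a balanced initial partition

We first choose the intervals in which the cuts will move. A *frame* is a set of $n$ intervals with disjoint interiors. Its *volume* is the absolute determinant of their chords.

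**Lemma 1.** A frame of volume $\delta\ge2^{-O(L)}$ can be efficiently split into two disjoint frames, each of volume at least $3^{-n}\delta$.

*Proof.* Start with two copies of the frame and separate the shared intervals one at a time. The two determinants are linear functions $\phi,\phi'$ of the chord of the shared interval $[a,b]$. Normalize both to equal $1$ on this chord. By bisection, find $t$ such that $x=\gamma([a,t])$ satisfies $\phi(x)+\phi'(x)\in[2/3,4/3]$. Say $\phi(x)\ge\phi'(x)$. Then $\phi(x)\ge1/3$ and $1-\phi'(x)\ge1/3$, so we give $[a,t]$ to the first frame and $[t,b]$ to the second. ∎

Let $K=\lceil C_0\log L\rceil$, where the constant $C_0$ is chosen last, and let $\Lambda=2\cdot9^n$. We maintain $K$ disjoint frames. Initially they are obtained by repeatedly applying Lemma 1 to the last $n$ steps of $\gamma$. The intervals between the frames' intervals are called *gaps*.

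Let $F_0$ be a frame of least volume. Let $P$ be the set of vectors whose coordinates in the basis of its chords have absolute value at most $1$. A *violation* is an interval $I$ with $\gamma(I)\notin\Lambda P$ that lies in a gap or in an interval of a frame other than $F_0$.

**Lemma 2.** Given a violation, we can efficiently update the frames, in such a way that at most $O(KL)$ updates ever occur.

*Proof.* We maintain a lower bound $\delta$ on all the volumes, initially $K^{-O(1)}$. Call a frame *strong* if its volume is at least $2\delta$.

Substituting the violation for a suitable interval of $F_0$ gives a frame of volume at least $\Lambda\delta$. Discard the frame that contained the violation, if there is one. Two rounds of Lemma 1 split the new frame into four strong frames. Keep the $K$ frames of largest volume.

The number of strong frames increases, and whenever all frames are strong we double $\delta$. Since $\delta\le n!\,m^n$, there are $O(L)$ doublings. ∎

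We update until no gap and no frame interval is itself a violation. In the basis of $F_0$, every frame then has entries bounded by $\Lambda$ and absolute determinant at least $1$. Its inverse is therefore bounded, so
$$P\subseteq O(1)\cdot\mathrm{conv}\{\pm\gamma(I):I\in F\}\qquad\text{for every frame }F.\tag{1}$$

Next, *retire* each frame and each gap independently with probability $\beta$, giving its intervals the sign $+$. The intervals of the unretired frames other than $F_0$ are the *slots* $I_i=[a_i,b_i]$, for $i=1,\dots,k$. Every remaining interval receives an independent uniform sign. Put
$$b=\tfrac12\Big(\sum_{I\text{ not a slot}}s_I\gamma(I)-\beta\gamma([0,m])\Big).$$
The retirements and the uniform signs each contribute a sum of $O(K)$ independent mean-zero vectors of $P$-norm $O(1)$. By Chebyshev's inequality, with probability at least $0.9$,
$$k=\Theta(K)\qquad\text{and}\qquad\|b\|_P=O(\sqrt k).\tag{2}$$

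Each slot will receive one cut $t_i$, with a sign $\sigma_i$ on its left and $-\sigma_i$ on its right. Let $\mathrm{clip}$ truncate the coordinates in the basis of $F_0$ to $[-\Lambda,\Lambda]$, and define
$$X_i(t)=\mathrm{clip}(\gamma(t)-\gamma(a_i))-\tfrac12\gamma(I_i).$$
The curve $X_i$ has chord $\gamma(I_i)$, and its values and their differences lie in $2\Lambda P$. For any choice of cuts, either some $[a_i,t_i]$ is a violation, or the error equals
$$2\,\Big\|b+\sum_i\sigma_iX_i(t_i)\Big\|_\infty.\tag{3}$$
The next two sections make (3) small.

## 4 Every slot has a universal plan

In this section we construct one plan that hits every relevant norm with constant probability. We first treat an increasing sequence of norms that is known in advance.

### 4.1 Increasing sequences of norms

Let $\mu_1\le\dots\le\mu_D$ be norms on a space $V$ of dimension $d\ge1$. Consider a set of *sites*, each with a position in $V$, and write $q-p$ for a difference of positions. A *$\theta$-mover* is a function that takes a site $p$ and an index $l$ and returns a site $q$ with
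$$\theta\le\mu_l(q-p)\le100^{-d}.$$

A *walk* is a procedure that tosses fair coins and applies the mover to *known* sites, meaning the starting site $p_0$ and the sites returned so far. It maintains a *current site*, which is known and is initially $p_0$, and a non-decreasing *label*, initially $0$. For each toss, $\Delta$ denotes half the difference between the expected final positions after the two outcomes.

**Lemma 3.** For all $d$ and $\theta>0$ there are $\rho=\rho(d,\theta)>0$ and a walk with $\mathrm{poly}(D)$ steps that has the following properties for every $\theta$-mover.

- **(W1)** Every known site $q$ satisfies $\mu_1(q-p_0)\le1/2$.
- **(W2)** If the label is $l\ge1$ and the current site is $q$, then every later current site $q'$ satisfies $\mu_l(q'-q)\le1/2$.
- **(W3)** For each $l$, with probability at least $\rho$ some toss has label at least $l$ and $\mu_l(\Delta)\ge\rho$.

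*Proof.* We use induction on $d$.

**Blocks.** Divide the indices greedily into blocks. A block that starts at $a$ ends just before the first $l$ with $\mu_l\ge2\mu_a$. Let $h$ be a large constant power of two. The walk chooses a random residue modulo $h$ and processes, in order, only the blocks whose number has that residue.

Consider a block $[a,e]$, entered at a site $p$. There is a vector $y\ne0$ with $\mu_e(y)<2\mu_a(y)$. Let $\bar\mu_l$ be the quotient norm of $\mu_l$ on $V/\mathbb Ry$. For $l\in[a,e]$, write $x=x'+z$ with $z\in\mathbb Ry$ and $\mu_l(x')=\bar\mu_l(x)$. Since $\mu_l(z)\le2\mu_a(z)\le2\mu_a(x)+2\mu_l(x')$, we obtain
$$\mu_l(x)\le2\mu_a(x)+3\bar\mu_l(x).\tag{4}$$

**Runs.** For $s\in[a,e]$, a *run from $s$* executes the inductive walk from $p$, for the norms $100\bar\mu_s\le\dots\le100\bar\mu_e$, using our mover. It *aborts* as soon as one of the following happens:

1. A call with index $l$ makes a step $x$ with $100\bar\mu_l(x)<\theta$.
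2. Case 1 does not apply, but a call returns a site $q$ with $\mu_s(q-p)>1/50$. Here we put $x=q-p$.

If $d=1$, a run consists of one call with index $s$, and it aborts by Case 1.

Until Case 1 occurs, the answers are valid for a $\theta$-mover in the quotient. For the analysis, replace invalid answers by valid fictitious sites. A run is then an initial part of an execution of the inductive walk.

Every site found in a run is within $\mu_s$-distance $1/50+1/100=0.03$ of $p$. In Case 1 we have $\bar\mu_l(x)\le\mu_l(x)/4$. In Case 2, the inductive (W1) gives $\bar\mu_s(x)\le1/200\le\mu_s(x)/4$. By (4), an abort therefore supplies a *witness*: two known sites whose difference $x$ satisfies
$$\mu_a(x)\ge\theta/8,\qquad\mu_s(x)\le0.03.\tag{5}$$

**Processing a block.** Let $\rho'=\rho(d-1,\theta)$, with $\rho'=1$ if $d=1$, and let $\kappa=\rho'^2/8$. For each $s\in[a,e]$, perform $\lceil\kappa^{-1}\ln(2D)\rceil$ trial runs from $s$. These change neither the current site nor the label. Let $s^*$ be the largest index with an aborted trial, or $a-1$ if there is none. Then choose one of two modes by a fair coin.

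- *Mode A.* If $s^*\ge a$, move to one site of a witness for $s^*$ and set the label to $s^*$. Then toss a coin to decide whether to move to the other site.
- *Mode B.* If $s^*<e$, perform a fresh run from $s^*+1$. Copy its current site and, once it has set one, its label. Stop if it aborts.

**Properties (W1) and (W2).** The sites found in a block are within $\mu_a$-distance $0.03$ of its entry site, and $\mu_a$ at least doubles from each block to the next. Summing the geometric series gives (W1). It also shows that, for $l$ in a processed block, the displacement caused by all later blocks has $\mu_l$-norm at most $2^{-h}$.

Within the block, the displacement after label $l$ is set has $\mu_l$-norm at most $0.03$ in Mode A, by (5). In Mode B it has $\mu_l$-norm at most $2(0.06)+3/200$, by (4) and the inductive (W2). This gives (W2).

**Property (W3).** The block of $l$ is processed with probability $1/h$. With probability at least $1/2$, every $s$ whose runs abort with probability more than $\kappa$ has an aborted trial. Assume both events.

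If $l\le s^*$, the toss in Mode A has $\mu_l(\Delta)\ge\theta/16-2^{-h}$ by (5).

If $l>s^*$, the run in Mode B aborts with probability at most $\kappa$. Consider the first toss of the complete inductive walk that satisfies (W3) for $l$. Such a toss exists with probability at least $\rho'$. By Markov's inequality, with probability at least $\rho'-4\kappa/\rho'=\rho'/2$ it exists and the conditional probability of an abort, given the history at that toss, is at most $\rho'/4$. In particular, the run has not yet aborted.

By the inductive (W2), stopping early changes the final position by at most $1$ in the norm $100\bar\mu_l$. So it changes $\Delta$ by at most $\rho'/4$ in that norm. In our walk, this toss therefore has $\mu_l(\Delta)\ge3\rho'/400-2^{-h}$.

Taking $h$ large enough in terms of $\theta$ and $\rho'$ proves (W3). ∎

For polyhedral norms, finding the blocks, the vectors $y$ and the quotient norms requires only polyhedral computations in fixed dimension. The walk is thus efficient.

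### 4.2 From increasing sequences to all norms

**Lemma 4.** There is $\rho=\rho(n)>0$ with the following property. For each slot $I_i$ we can efficiently construct, with probability $1-2^{-\Omega(L)}$, a plan for $X_i$ with $Q(\mathrm{root})\subseteq2\Lambda P$ such that, for every body $Z$ with $\square\subseteq Z\subseteq m^2\square$ and $\gamma(I_i)\notin Z$, a random path $\rho$-hits $Z$ with probability at least $\rho$.

*Proof.* **Tests.** For an integer $n\times n$ matrix $A$ with entries in $[-m^4,m^4]$, put
$$\|x\|_A=m^{-3}\max(\|Ax\|_\infty,\|x\|_\infty).$$
Call $A$ a *test* if $\|\gamma(I_i)\|_A\ge1$. Its *rows* are those of $A$ and those of the identity matrix. There are $2^{O(L)}$ tests.

Given $Z$ as in the statement, let the columns of $B$ be a basis of maximum determinant in $Z$. Rounding $2nm^3B^{-1}$ to an integer matrix gives a test $A$ with $\|\cdot\|_Z\le\|\cdot\|_A\le3n\|\cdot\|_Z$. So it suffices to hit every test. If there are no tests, any plan will do.

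**A plan for a distribution of tests.** Given a distribution $\mathcal D$ on tests, sample $L^3$ tests from it. Repeat the following until none remain. Choose $n$ rows of maximum determinant among the remaining tests, and remove at most $n$ tests that supply these rows. We call the removed tests a *layer*. There are at least $L^3/n$ layers.

The absolute determinants are non-increasing positive integers of size $2^{O(L)}$. Group the layers by the integer part of the binary logarithm of the determinant. Number the groups $1,\dots,D$ in reverse order of removal, so that $D=O(L)$. Let $H_l$ be the matrix of chosen rows for the first layer removed in group $l$, and define
$$\mu_l(x)=nm^{-3}\max_{l'\le l}\|H_{l'}x\|_\infty.$$

By Fact 1, every test in group $l$ has norm at most $\mu_l$, and $\mu_l(x)\le n^2m^{-3}\|H_lx\|_\infty$. The matrix of any layer in this group is $TH_l$, where the entries of $T$ are bounded by $1$ and $|\det T|\ge1/2$. Thus $T^{-1}$ is bounded. Consequently, for every $x$, each layer in group $l$ contains a test with $\|x\|_A=\Omega(\mu_l(x))$.

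Take the points of $I_i$ as sites, with positions given by $X_i$. Since $\mu_l(\gamma(I_i))\ge1$, every site is at $\mu_l$-distance at least $1/2$ from one endpoint of $I_i$. Bisection towards that endpoint gives a $\theta$-mover with $\theta=100^{-n}/2$.

The coin histories of the walk in Lemma 3 now form a plan. By (W2), at a toss with label $l\ge1$ we may take $Q=2\Lambda P\cap\{\mu_l\le1\}$. At label $0$ we take $Q=2\Lambda P$. By (W3), for each layer, a random path has constant probability of $\Omega(1)$-hitting one of its tests. So the average hitting probability over the sample is $\Omega(1)$.

The plan is determined by $H_1,\dots,H_D$, for which there are $2^{O(L^2)}$ possibilities. Hoeffding's inequality and a union bound now give a constant $\rho_0>0$ such that, except with probability $2^{-L}$,
$$\Pr_{A\sim\mathcal D,\ \mathrm{path}}[\text{the path }\rho_0\text{-hits }A]\ge\rho_0.\tag{6}$$

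**Boosting.** Give every test a score, initially $0$, and perform $N$ rounds. Here $N=\Theta(L)$ is a power of two with a sufficiently large implied constant. In each round, construct a plan as above for $\mathcal D(A)\propto2^{-\mathrm{score}(A)}$ and sample one path from it. Add one to the score of $A$ if some node $v$ on the path has $Q(v)$ inside the unit ball of $\|\cdot\|_A$ and $\|\hat\Delta(v)\|_A\ge\rho_0/2$. With $\eta\le\rho_0/4$, every $\rho_0$-hit earns a point, and every point certifies a $(\rho_0/4)$-hit.

By (6), the expectation of $\sum_A2^{-\mathrm{score}(A)}$ shrinks by a factor $1-\rho_0/4$ in each round. By Markov's inequality, all final scores are at least $\rho_0N/8$, except with probability $2^{-L}$. Azuma's inequality and a union bound over the tests then show the following, with the same failure probability. For every test, the probabilities that the $N$ plans $(\rho_0/4)$-hit it sum to at least $\rho_0N/16$. The required plan uses its first coins to choose one of these $N$ plans uniformly.

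**Sampling from $\mathcal D$.** Whether $A$ is a test, and its score, are determined by the signs of $\mathrm{poly}(L)$ affine functions of its entries. These functions compare the products of its rows with $\gamma(I_i)$, the vectors $\hat\Delta(v)$ and the vertices of the polytopes $Q(v)$ against fixed thresholds. Their arrangement in $\mathbb R^{n^2}$ has $\mathrm{poly}(L)$ faces.

Barvinok's algorithm [6] counts the integer points of a rational polytope of fixed dimension in polynomial time. So we can compute the weight of each face, choose a face, and sample a point in it by repeated halving. ∎

## 5 The plans can be steered to a solution

Assume that (1) and (2) hold and that every slot has a plan as in Lemma 4. In this section we prove the following.

**Lemma 5.** If $C_0$ is large enough, then with probability at least $3/4$ we can efficiently find signs $\sigma_i$ and points $t_i\in I_i$ such that $\|b+\sum_i\sigma_iX_i(t_i)\|_\infty=O(k)$.

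Put $R=4n/\rho$ and $\zeta=4^{-n}$. Choose $\eta=1/\mathrm{poly}(L)$ so that $\eta$ times the total depth of the plans is $o(1)$. None of the constants below depends on $C_0$.

### 5.1 Choosing the scales

We build a sequence of bodies, from fine to coarse. Call an internal node $v$ a *$(Z,z)$-node* if $Q(v)\subseteq RZ$ and $\|\hat\Delta(v)-z\|_Z\le\zeta$.

Start with $Z=\mathrm{conv}\{\pm ne_1,\dots,\pm ne_n\}\supseteq\square$. If some frame of slots has all its chords in $RZ$, stop. Otherwise Lemma 4 applies to $RZ$ in at least $k/n$ slots. In each of them, a random path has probability at least $\rho$ of visiting a node with $Q(v)\subseteq RZ$ and $3n\le\|\hat\Delta(v)\|_Z\le R-1$.

Cover these possible values of $\hat\Delta$ by $O(1)$ translates of $\zeta Z$, centred on a grid of constant mesh. For some centre $z$, with $2n\le\|z\|_Z\le R$, the expected number of slots whose path contains a $(Z,z)$-node is $\Omega(k)$. Sampling paths finds such a centre with probability $1-2^{-L}$. Replace $Z$ by $\mathrm{conv}(Z\cup\{\pm z\})$ and repeat.

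Each new $z$ lies in $2\Lambda P+\zeta Z$. By induction $Z\subseteq O(m)\square$, so Lemma 4 remains applicable. Also, $z$ has a coordinate of absolute value at least $2$ in a basis of maximum determinant in $Z$. The maximum determinant therefore doubles, and the process stops after $J=O(L)$ steps.

Name the added vectors $z_J,\dots,z_1$ in the order of their construction, and put $z_{J+s}=ne_s$ for $1\le s\le n$. Define
$$Z_j=\mathrm{conv}\{\pm z_l:l\ge j\}\quad(1\le j\le J+1),\qquad Z_{J+2}=\{0\}.$$
For $l\le J$, an *$l$-node* is a $(Z_{l+1},z_l)$-node. By the stopping rule and (1),
$$P\subseteq O(1)\cdot Z_1.\tag{7}$$

### 5.2 Scheduling the slots

We choose sets $B_j\subseteq\{j,\dots,J+n\}$ of $n$ indices, for $1\le j\le J+1$. Build $B_1$ greedily, each time adding an index whose vector is farthest, in the norm of $Z_1$, from the span of those already chosen. If $j\notin B_j$, put $B_{j+1}=B_j$. Otherwise replace $j$ by an index $l>j$ whose vector is farthest, in the norm of $Z_{j+1}$, from the span of the other $n-1$ vectors. In every case the largest distance is exactly $1$.

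**Lemma 6.** If $\|\bar z_l-z_l\|_{Z_j}\le\zeta$ for all $l\in B_j$, then $(\bar z_l)_{l\in B_j}$ is a basis, in which every $x$ has coordinates bounded by $2^n\|x\|_{Z_j}$.

*Proof.* Order $B_j$ by time of entry. Each $z_l$ has $Z_j$-norm at most $1$. It is at distance at least $1$ from the span of its predecessors, because the norms increase with $j$. Removing coordinates from last to first bounds those of $x$ in the basis $(z_l)$ by $2^{n-1}\|x\|_{Z_j}$. Hence $x=\sum a_l\bar z_l$ implies $\|a\|_\infty\le2^{n-1}(\|x\|_{Z_j}+n\zeta\|a\|_\infty)$, and the claim follows. ∎

Call $l\le J$ *used* if it belongs to some $B_j$. Let $\mathrm{in}(l)$ be the least $j\ge0$ with $l\in B_{j+1}$. Let $\mathrm{out}(l)$ be the least $j>l$ for which $z_l+\zeta Z_{l+1}$ is disjoint from $RZ_j$. Since $\hat\Delta(v)\in Q(v)$,
$$\text{every $l$-node $v$ has }Q(v)\not\subseteq RZ_{\mathrm{out}(l)}.\tag{8}$$

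**Lemma 7.** Each $j$ lies in $O(1)$ of the intervals $[\mathrm{in}(l),\mathrm{out}(l))$.

*Proof.* Those with $l\ge j$ have $l\in B_{j+1}\cup\{j\}$. For each one with $l<j$, choose $y_l\in(z_l+\zeta Z_{l+1})\cap RZ_j$. If $l<l'<j$, then
$$\|y_l-y_{l'}\|_{Z_j}\ge\|y_l-y_{l'}\|_{Z_{l+1}}\ge(2n-\zeta)-(1+\zeta)\ge\tfrac12.$$
Only $O(1)$ such points fit in $RZ_j$. ∎

Colour the used indices greedily with $O(1)$ colours, so that intersecting intervals have different colours. Give each slot an independent uniform colour. By Hoeffding's inequality, there is a constant $c_0>0$ such that, except with probability $O(L)e^{-\Omega(k)}$, every used $l$ satisfies
$$\sum_{i\text{ of the colour of }l}\Pr[\text{a random path of plan $i$ contains an $l$-node}]\ge2c_0k.\tag{9}$$

### 5.3 The steering process

Each slot has a *token* at a node $v_i$ of its plan, initially the root. Tokens move down by tossing coins, in three kinds of operation.

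- *Advancing to $j$.* Each token that is not waiting tosses fair coins until $Q(v_i)\subseteq RZ_j$.
- *Recruiting for $l$.* Each token of the colour of $l$ tosses fair coins until it is at an $l$-node or $Q(v_i)\subseteq RZ_{\mathrm{out}(l)}$. The tokens at $l$-nodes form the *team* $T_l$ and wait.
- *Releasing $l$.* Each token of $T_l$, in turn, tosses one biased coin and stops waiting.

Let $k_l=|T_l|$, and let $\bar z_l$ be the average of $\hat\Delta$ over the nodes where the team waits. Then $\|\bar z_l-z_l\|_{Z_{l+1}}\le\zeta$, so Lemma 6 applies. For $l>J$ there is no team, and we put $k_l=k$ and $\bar z_l=z_l$.

Each index $l$ has a variable $x_l$, initially $0$. A waiting token $i\in T_l$ has *bias* $\tau_i=\sigma_ix_l$, and every other token has bias $0$. The outcome $\xi=\pm1$ of a toss has mean equal to the token's bias.

In round $0$ we advance to $1$ and recruit for the used indices in $B_1$. We then draw the signs $\sigma_i$ independently and uniformly. By (2), (7) and Chebyshev's inequality, with probability at least $0.9$ the vector $b+\sum_i\sigma_i\hat c(v_i)$ has $Z_1$-norm $O(\sqrt k)$. We give up otherwise.

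We next set the variables $x_l$, for $l\in B_1$, so that
$$b+\sum_i\sigma_i\big(\hat c(v_i)+\tau_i\hat\Delta(v_i)\big)+\sum_{l>J}kx_lz_l=0.\tag{10}$$
Changing $x_l$ by $\delta$ changes the left side by $\delta k_l\bar z_l$. So values of size $O(k^{-1/2})$ suffice, provided the teams have size at least $c_0k$.

Round $j=1,\dots,J$ has three steps.

1. If a used index $l$ has $\mathrm{in}(l)=j$, recruit for $l$.
2. Advance to $j+1$.
3. If $j\in B_j$, release $j$.

The *working basis* is $B_j$ in steps 1 and 2, and $B_{j+1}$ in step 3. Let $f_l$ denote the coordinate functionals for its vectors $\bar z_l$. A toss of token $i$ at a node $v$ changes the left side of (10) by a known vector
$$d\in\sigma_i(\xi-\tau_i)\Delta(v)+3\eta Q(v).\tag{11}$$
We immediately restore (10) by subtracting $f_l(d)/k_l$ from $x_l$, for each $l$ in the working basis. We give up if some $|x_l|$ exceeds $1/2$ or a recruitment ends with $k_l<c_0k$.

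Two observations follow from the schedule.

**(A)** Once $B_j$ has become the working basis, all tosses occur at nodes with $Q(v)\subseteq RZ_j$.

**(B)** When recruitment for $l$ begins, no token of its colour is waiting or has passed an $l$-node. Indeed, an earlier index $l'$ of the same colour has $l'<\mathrm{out}(l')\le\mathrm{in}(l)$, so its team has been released. By the stopping rules and (8), all earlier tosses of these tokens occurred at nodes with $Q(v)\not\subseteq RZ_{l+1}$.

### 5.4 The process rarely gives up

A *statistic* $g$ assigns a number in $[-1,1]$ to every leaf of every plan. Extend it to all nodes by fair conditional expectation. Write $g(v)\pm g'(v)$ for its values at the children of $v$, and put $g'=0$ at leaves. Note that $|g|+|g'|\le1$. Define
$$S(g)=\sum_i\big(g(v_i)+\tau_ig'(v_i)\big),\qquad V(g)=\sum_{v\text{ visited}}g'(v)^2,$$
where the visited nodes include the current ones. We monitor $O(L)$ statistics, of two kinds.

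- For each used $l$, the indicator that the slot has the colour of $l$ and its path contains an $l$-node.
- For each $j\le J+1$ and each coordinate functional $\phi$ of the basis $(z_l)_{l\in B_j}$, the value $\phi(X_i(t)-c(w))/(2^nR)$ at the leaf $t$. Here $w$ is the first node on the path to $t$ with $Q(w)\subseteq RZ_j$.

Call a state *good* if the process has not given up and $V(g)\le2k$ for all monitored $g$. We analyse the process stopped at its first state that is not good.

For the second kind of statistic, $g'(v)=\phi(\Delta(v))/(2^nR)$ whenever $Q(v)\subseteq RZ_j$. So in a good state, for every $j$,
$$\sum_{v\text{ visited},\ Q(v)\subseteq RZ_j}\|\Delta(v)\|_{Z_j}^2=O(k).\tag{12}$$

A team may wait for many rounds. The next lemma shows that the total variance of the corrections it receives does not grow with the waiting time. Number the tosses after round $0$ by $t$, and write $\Delta_t$ and $f_l^t$ for the corresponding vectors and functionals.

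**Lemma 8.** For every $l$, we have $\sum_tf_l^t(\Delta_t)^2=O(k)$, where the sum is over the tosses of the stopped process at which $l$ is in the working basis.

*Proof.* Each index belongs to the working basis during an interval of tosses. We prove the following by downward induction on $|U|$. If a set $U$ belongs to the working basis throughout an interval $\mathcal T$, then $\sum_{t\in\mathcal T}f_l^t(\Delta_t)^2\le C_{|U|}k$ for all $l\in U$, where $C_{|U|}$ is a constant.

Let $B_j$ be the working basis at the start of $\mathcal T$, and let $f$ be its functional for $l$. For $q\in U$, the value $f(\bar z_q)$ is $1$ if $q=l$ and $0$ otherwise. Expanding $\Delta_t$ in the working basis at time $t$ and applying $f$ gives
$$f_l^t(\Delta_t)=f(\Delta_t)-\sum_{q\notin U}f(\bar z_q)f_q^t(\Delta_t).$$
Let $\mathcal T_q\subseteq\mathcal T$ be the interval on which $q$ is in the working basis. By Cauchy–Schwarz,
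$$\sum_{t\in\mathcal T}f_l^t(\Delta_t)^2\le n\sum_{t\in\mathcal T}f(\Delta_t)^2+n\sum_{q\notin U}f(\bar z_q)^2\sum_{t\in\mathcal T_q}f_q^t(\Delta_t)^2,$$
where $q$ ranges over the indices with $\mathcal T_q\neq\emptyset$.

The first sum on the right is $O(k)$ by (A), Lemma 6 and (12). This settles the case $|U|=n$. Otherwise, each sum over $\mathcal T_q$ is $O(k)$, by induction applied to $U\cup\{q\}$.

It remains to show that $\sum_qf(\bar z_q)^2=O(1)$. The indices $q>J$ contribute $O(1)$. For any other $q$, convexity bounds $f(\bar z_q)^2$ by $(c_0k)^{-1}\sum f(\hat\Delta(v))^2$, summed over the nodes where $T_q$ waits. Different teams wait at different nodes, and all these nodes have $Q(v)\subseteq RZ_j$. So (12) and the choice of $\eta$ give the bound. ∎

**Lemma 9.** The probability that the process stops because of a variable $x_l$, a team size $k_l$ or a value $V(g)$ is $O(L)e^{-\Omega(k)}$.

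*Proof.* We use the maximal Azuma–Hoeffding inequality in the following form. Suppose that each $a_t$ is determined before toss $t$ and that $\sum a_t^2\le W$ always. Then the partial sums of $(\xi_t-\mathbb E[\xi_t\mid\text{past}])a_t$ exceed $\lambda$ in absolute value with probability at most $2e^{-\lambda^2/(2W)}$. The $\eta$-terms in (11) contribute $o(1)$ in total to each quantity below.

*Biases.* By (11), the coefficients for $x_l$ are $\pm f_l^t(\Delta_t)/k_l$. Lemma 8 gives $W=O(1/k)$. Since $x_l$ starts at $O(k^{-1/2})$, it leaves $[-1/2,1/2]$ with probability $e^{-\Omega(k)}$.

*Statistics.* For a monitored $g$, define
$$\tilde g(v)=g(v)^2-\sum_{w\text{ a strict ancestor of }v}g'(w)^2.$$
Its values at the children of $v$ are $\tilde g(v)\pm\tilde g'(v)$, where $\tilde g'=2gg'$. Let $h$ be $g$ or $\tilde g$, so that $|h'|\le2|g'|$, and define $S(h)$ as above.

Setting the initial biases changes $S(h)$ by $O(\sqrt k)$. A toss of token $i$ at $v$, together with the ensuing correction, changes it by $(\xi-\tau_i)a$, up to the $\eta$-term, where
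$$a=h'(v)-\sigma_i\sum_lf_l(\Delta(v))\,m_l,\qquad m_l=\frac1{k_l}\sum_{i'\in T_l}\sigma_{i'}h'(v_{i'}).$$
The sum over $l$ ranges over the teams of the working basis, and is absent in round $0$. Each $m_l$ is constant while its team waits. By convexity, $\sum_lm_l^2\le4V(g)/(c_0k)=O(1)$, now summing over all teams. Lemma 8 therefore gives
$$\sum_ta_t^2\le(n+1)\Big(4V(g)+\sum_lm_l^2\sum_tf_l^t(\Delta_t)^2\Big)=O(k).$$
Thus, except with probability $e^{-\Omega(k)}$, the value $S(h)$ stays within $\min(c_0,1)k$ of its value at the roots, up to and including the stopping time. Assume this for all $O(L)$ choices of $h$.

*Team sizes.* Let $g$ be the indicator statistic for $l$. By (B) and (8), we have $S(g)=k_l$ when recruitment for $l$ ends. Initially $S(g)\ge2c_0k$ by (9). Hence $k_l\ge c_0k$.

*Variances.* Initially $S(\tilde g)\ge0$, so $S(\tilde g)\ge-k$ throughout. Each correction changes a bias by $O(1/k)$, so $|\tau_i|\le1$ even at the stopping time. Therefore
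$$V(g)\le\sum_i\big(|g(v_i)|+|g'(v_i)|\big)^2-S(\tilde g)\le2k.$$
This excludes the remaining reason for stopping. ∎

*Proof of Lemma 5.* Since $k=\Theta(C_0\log L)$, a large enough $C_0$ makes the failure probabilities in (9) and Lemma 9 tend to $0$. So the process completes all rounds with probability at least $0.9-o(1)$.

At that point no token is waiting, and $Q(v_i)\subseteq RZ_{J+1}\subseteq Rn\square$ for every $i$. Choose any leaf $t_i$ below $v_i$. Then $\|X_i(t_i)-\hat c(v_i)\|_\infty=O(1)$. The last sum in (10) has norm $O(k)$, which proves the bound. There are $\mathrm{poly}(L)$ tosses, and each is processed efficiently. ∎

## 6 Doubly logarithmically many cuts suffice

**Theorem 1.** CurveSplitting can be solved with $O(\log\log m)$ intervals and error $O(\log\log m)$ by a zero-error algorithm with expected running time $\mathrm{polylog}(m)$.

*Proof.* An *attempt* starts from frames for which no gap or frame interval is a violation. It chooses slots as in Section 3 and applies Lemmas 4 and 5, within a fixed time limit of $\mathrm{poly}(L)$. With probability at least $1/2$ it makes (3) at most $O(K)$, which we can check.

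After a successful attempt, either some $[a_i,t_i]$ is a violation, or we have a partition with at most $3nK$ cuts and error $O(K)$. In the first case we update the frames and start again. By Lemma 2, the expected number of attempts is $O(KL)$. ∎

A *prefix-count query* to a necklace returns the number of beads of each colour among its first $t$ beads.

**Theorem 2.** Consider a necklace with $m$ beads, of which $m_i$ have colour $i\in\{1,\dots,n\}$, and suppose that every $\alpha_sm_i$ is an integer. There is a zero-error algorithm that splits it with $O(\log\log m)$ cuts so that portion $s$ contains exactly $\alpha_sm_i$ beads of each colour $i$. Its expected time and number of prefix-count queries are $\mathrm{polylog}(m)$.

*Proof.* First let $r=2$ and $\alpha_1\ge1/2$. Apply Theorem 1 to the curve of prefix counts, with $\beta=2\alpha_1-1$, and round the cuts to integers. Every count is now within $O(\log\log m)$ of its target. Correct the counts by transferring individual beads. Each bead is located by binary search and costs at most two cuts.

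For $r>2$, separate the first portion in this way, concatenate the remaining pieces, and repeat. Prefix counts for the concatenation are computed from those of the original necklace. ∎

**Theorem 3.** For every fixed $n$ and fixed ratios $\alpha_1,\dots,\alpha_r$, the problem $(n,O(\log\log(1/\epsilon)),\epsilon)$-ConDivision has a zero-error algorithm whose expected time and number of queries are $\mathrm{polylog}(1/\epsilon)$. In particular, this holds for Consensus-halving.

*Proof.* We may assume that $\epsilon$ is small. Let $q=\Theta(\epsilon^{-2})$ be a multiple of the denominators of the $\alpha_s$. For each agent $i$ and each $1\le j\le q$, imagine a bead of colour $i$ at the answer to the cut query $(i,j/q)$. Order these $m=nq$ beads by position, breaking ties by colour.

The rank of a given bead can be found by binary search in each of the other colours. A further binary search on $j$ gives the number of beads of colour $i$ among the first $t$. So a prefix-count query costs $O(\log^2q)$ cut queries.

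Apply Theorem 2, and replace each cut after a bead by a cut of $[0,1]$ at that bead's position $y$. The value $u_i([0,y])$ is within $1/q$ of the corresponding prefix count divided by $q$. Hence
$$|u_i(O_s)-\alpha_s|=O(\log\log q)/q\le\epsilon.\qquad∎$$

If the densities are bounded by a constant, value queries alone suffice, because binary search locates the beads accurately enough. Each answer then needs only $O(\log(1/\epsilon))$ bits. Theorem 3 therefore also gives polylogarithmic communication. For such valuations given by circuits, with $\epsilon$ written in binary, it gives expected polynomial time with a number of cuts logarithmic in the input length.

## 7 Conclusion and Future Work

For a fixed number of agents, $k$ cuts are enough to reach discrepancy $2^{-2^{\Omega(k)}}$ in time polynomial in the number of bits of precision. The previous guarantee was $2^{-\Omega(k)}$. Thus a super-polylogarithmic query or communication lower bound for a fixed number of additive agents can hold only below the doubly logarithmic range of cuts.

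We do not know whether a number of cuts independent of $\epsilon$ is compatible with polylogarithmic query complexity. In our proof the double logarithm comes only from union bounds over the scales, but removing it appears to require changing the plans during the steering. Our constants also grow at least exponentially with $n$, so we do not improve on [2] when $n$ is part of the input and $\epsilon$ is inverse-polynomial. Whether $O(n)$ cuts suffice in that regime remains open. Finally, it would be interesting to find a deterministic algorithm with our bounds.
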